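\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{EFX for Bi-Valued Chores:\\ Existence for Any Number of Agents with Sufficiently Many Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study EFX (envy-free up to any item) allocations of indivisible chores with additive costs. He and Tao showed that three cost levels can rule out EFX. They asked whether two levels always permit it, which is known for at most four agents. We prove that, for every number of agents $n$ and every pair of cost levels, each bi-valued instance with $m\geq 3n^4$ chores has an EFX allocation. No assumption is made on which chores are small for which agents. The main ingredient is a second existence theorem, for instances in which small chores are scarce compared with the chores that everyone finds large.

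No such threshold exists for three cost levels: for each $n\geq4$, the counterexample of He and Tao extends to arbitrarily many chores. We do not settle the bi-valued problem completely. For $n\geq5$, the range $2n<m<3n^4$ remains open.
\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute unpleasant jobs, or \emph{chores}, among agents who disagree about how burdensome they are. If the chores are indivisible, some envy may be unavoidable. \emph{Envy-freeness up to any item} (EFX)~\citep{caragiannis} limits this envy: an agent who is excused from any one of her chores should envy nobody.

\citet{hetao} recently proved that EFX allocations need not exist for additive chores. Their examples have four or more agents and only three distinct item costs. With a single cost level the problem is trivial. This leaves \emph{bi-valued} instances, in which each agent classifies each chore as small (cost $1$) or large (cost $r$).

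For bi-valued goods, EFX allocations exist for any number of agents~\citep{amanatidis}. For bi-valued chores with an arbitrary ratio $r$, progress has come one agent at a time. \citet{zhouwu} proved existence for three agents. \citet{hetao} proved it for four by a detailed case analysis, and posed the case of more agents as an open problem. They also found an obstacle to the usual market-based methods: with four or more agents, every EFX allocation may be Pareto dominated. A general proof must therefore sometimes give a chore to an agent who finds it large although another agent finds it small.

\subsection{Our Results}

Our main result is that every bi-valued instance with $n$ agents and at least $3n^4$ chores has a complete, exact EFX allocation (Theorem~\ref{thm:main}). This is a worst-case guarantee, and the threshold does not depend on $r$. Thus, for each $n$, the question of He and Tao has a positive answer for all but finitely many profiles of small and large chores.

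Our second result, on which the first rests, concerns instances where the chores that are large for everyone dominate (Theorem~\ref{thm:scarce}). An EFX allocation exists if every agent has at most $s$ small chores and at least $n(s/r+2)$ chores are large for everyone. If $1\leq s\leq r$, then $n$ such chores suffice. The proof gives a systematic way to choose the inefficient assignments that EFX may require.

Finally, we observe that the main result does not extend to three cost levels. For each $n\geq4$, there are arbitrarily large tri-valued instances without EFX allocations (Proposition~\ref{prop:tri}). This only requires changing the parameters of He and Tao's construction. Hence, for $n\geq 4$, having many chores guarantees EFX exactly when the number of permitted cost levels is at most two.

EFX allocations exist for all additive costs when $m\leq2n$~\citep{kobayashi}. Our results fall short of a full solution in the range $2n<m<3n^4$.

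\subsection{Related Work}

For bi-valued chores and any number of agents, \citet{zhouwu} find EFX partial allocations that omit at most $n-1$ chores, and \citet{lin} find complete $(2-1/r)$-approximate EFX allocations. Exact and complete EFX allocations were known for $r\leq2$~\citep{lin,hetao} and for costs in $\{0,1\}$~\citep{tao}. For three agents, existence extends to agent-specific ratios~\citep{kobayashi}, and with a common ratio it is compatible with fractional Pareto-optimality~\citep{garg23}.

Outside the bi-valued domain, EFX allocations exist for two types of chores~\citep{aziz}, even together with Pareto-optimality when costs are positive~\citep{davidiuk}. They also exist for three agents with at most eight chores~\citep{zhang}. For general additive costs, the best achievable approximation factor lies between $11/10$~\citep{qin} and $2$~\citep{gargmurhekar}. Without additivity, EFX can fail for binary marginal costs~\citep{linliu}. Existence as a function of the number of items has also been studied for goods with random utilities~\citep{manurangsi}.

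We use three known tools. The insertion of a chore that everyone finds small is a special case of a lemma of \citet{hetao}. Our balanced assignment of small chores is an optimal semi-matching~\citep{harvey}; related layerings of the agents appear in work on bi-valued chores~\citep{ebadian,garg22,zhouwu}. The envy-free rounds in Sect.~\ref{sec:case2} use a Hall-type argument as in envy-free house allocation~\citep{gan}. We prove all three in the form we need.

\section{Preliminaries}

There are agents $N=\{1,\ldots,n\}$ and a set $M$ of $m$ chores. Agent $i$ has an additive cost function $c_i$. An \emph{allocation} $X=(X_1,\ldots,X_n)$ is a partition of $M$ into possibly empty bundles. For a nonempty bundle $B$, let $\tau_i(B)=\max_{g\in B}c_i(B\setminus\{g\})$, and let $\tau_i(\emptyset)=0$.

\begin{definition}[EFX]
An allocation $X$ is \emph{EFX} if $\tau_i(X_i)\leq c_i(X_j)$ for all agents $i,j$. It is \emph{envy-free} if $c_i(X_i)\leq c_i(X_j)$ for all $i,j$.
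\end{definition}

An instance is \emph{bi-valued} if all item costs lie in a common set of two nonnegative numbers. If one of them is zero, an EFX allocation exists~\citep{tao}. We therefore scale the costs to lie in $\{1,r\}$ with $r>1$. Write
\[
S_i=\{g\in M:c_i(g)=1\},\qquad Y=\bigcup_{i\in N}S_i,\qquad L=M\setminus Y,\qquad p=|L|.
\]
The chores in $S_i$ are \emph{small} for $i$, and the others are \emph{large} for her. Thus, $L$ consists of the chores that are large for everyone. The \emph{load} of a bundle is $\lambda(B)=r|B\cap L|+|B\cap Y|$. We have
\[
c_i(B)=|B|+(r-1)|B\setminus S_i|\ \geq\ \lambda(B)\ \geq\ |B|.
\]
Every chore costs at least $1$, so $c_i(X_i)-1\leq c_i(X_j)$ implies the EFX condition from $i$ to $j$.

\begin{lemma}[\citealp{hetao}]\label{lem:insert}
If $g$ is small for every agent and $M\setminus\{g\}$ has an EFX allocation, then so does $M$.
\end{lemma}
\begin{proof}
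Take an EFX allocation of $M\setminus\{g\}$ with minimum total cost. Suppose every agent envies someone, and let each agent point to her cheapest bundle. Rotating bundles along a cycle preserves EFX and lowers the total cost, a contradiction. So some agent $i$ envies nobody. Give $g$ to her. Then $\tau_i(X_i\cup\{g\})=c_i(X_i)$, and the allocation remains EFX.
\end{proof}

\section{EFX Allocations for Bi-Valued Instances with Many Chores}
\label{sec:main}

This section proves our main result.

\begin{theorem}\label{thm:main}
Every bi-valued instance with $n$ agents and $m\geq3n^4$ chores has an EFX allocation.
\end{theorem}

EFX allocations exist for $n\leq2$ by divide-and-choose, and for every $n$ when $r\leq2$ by a round-robin procedure~\citep[Sect.~5]{hetao}. In this section we assume $n\geq3$ and $r>2$. We use the following theorem, which holds for all $n\geq1$ and $r>1$ and is proved independently in Sect.~\ref{sec:scarce}.

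\begin{theorem}\label{thm:scarce}
Fix $r$ and the sets $S_1,\ldots,S_n$. Let $s=\max_i|S_i|$, and let $\chi$ be the least number of these sets that cover $Y$. There is an integer $\theta$ with $-1\leq\theta\leq|Y|$, independent of $p$, with the following property. If
\[
\text{(a)}\quad p\geq n(s/r+2),\qquad\text{or}\qquad\text{(b)}\quad s\leq r\ \text{ and }\ p>n-\chi,
\]
then there is an EFX allocation $X$ such that, for $K=\lfloor(p+\theta)/n\rfloor$ and every agent $i$,
\begin{equation}\label{eq:K}
|X_i|\geq K,\qquad \tau_i(X_i)\leq rK,\qquad \lambda(X_i)\geq r(K-2).
\end{equation}
\end{theorem}

\paragraph{Overview.}
We first distribute $Y$ as evenly as possible, giving each chore to an agent who finds it small. If some agents receive few chores, we apply Theorem~\ref{thm:scarce} to them and use~\eqref{eq:K} to attach the other agents (Case~1). If all agents receive many chores and their small sets differ enough, we dispose of $L$ without creating envy and then balance the rest (Case~2). Otherwise, all but a few chores are small for everyone or large for everyone (Case~3).

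\subsection{Levels and Padding}

Choose a partition $(Y_1,\ldots,Y_n)$ of $Y$ with $Y_i\subseteq S_i$ that minimizes $\sum_i|Y_i|^2$. Draw an arc $i\to j$ if $Y_i\cap S_j\neq\emptyset$. The \emph{level} $\beta_i$ is the minimum of $|Y_j|$ over all $j$ reachable from $i$, including $i$ herself. Put $e_i=|Y_i|-\beta_i$.

\begin{lemma}\label{lem:levels}
The levels have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $e_i\in\{0,1\}$ for every $i$.
\item If $\beta_j<\beta_i$, then every chore of $Y_i$ is large for $j$.
\item If the agents can be given disjoint sets of $k$ small chores each, then $\beta_i\geq k$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing chores along a path from $i$ to $j$ lowers $|Y_i|$ by one and raises $|Y_j|$ by one. Minimality therefore gives $|Y_j|\geq|Y_i|-1$, which proves (a). An arc $i\to j$ implies $\beta_i\leq\beta_j$, which proves (b).

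For (c), let $j$ minimize $|Y_j|$, and let $\Gamma$ be the set of agents from which $j$ is reachable. A chore that is small for a member of $\Gamma$ is held by a member of $\Gamma$. Hence $k|\Gamma|\leq\sum_{i\in\Gamma}|Y_i|<(|Y_j|+1)|\Gamma|$, and so $|Y_j|\geq k$.
\end{proof}

Consider a set of agents whose levels are at most an integer $\ell$. To \emph{pad them to $\ell$}, give each such agent $i$ the set $Y_i$ and $\ell-\beta_i$ further chores that are large for all agents in the set.

\begin{lemma}[Padding]\label{lem:pad}
If $i$ and $j$ are padded to $\ell$, then $|X_i|=\ell+e_i$ and
\[
c_i(X_i)-1\leq c_i(X_j),\qquad c_i(X_i)-1\leq r(\ell-\beta_i/2).
\]
\end{lemma}
\begin{proof}
We have $c_i(X_i)-1\leq\ell+(r-1)(\ell-\beta_i)=r\ell-(r-1)\beta_i$. As $r>2$, this gives the second inequality. For the first, it suffices to show $|X_j\setminus S_i|\geq\ell-\beta_i$. If $\beta_j\leq\beta_i$, the chores added to $Y_j$ are enough. Otherwise, all of $X_j$ is large for $i$ by Lemma~\ref{lem:levels}(b).
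\end{proof}

In the three cases below, we set $\alpha=n^2+2n$.

\subsection{Case 1: Some Agent Has a Low Level}

Suppose that $R=\{i:\beta_i<\alpha\}$ is nonempty. Put $\rho=|R|$, $D=N\setminus R$, and $Y_R=\bigcup_{i\in R}Y_i$. Then $|Y_R|\leq\alpha\rho$, and every chore outside $Y_R$ is large for all agents in $R$.

Consider the instance with agents $R$ whose chores are $Y_R$ and any $x$ further chores. Theorem~\ref{thm:scarce}(a) applies to it whenever
\begin{equation}\label{eq:enough}
x\geq\rho(\alpha n/2+2).
\end{equation}
Its parameter is $K(x)=\lfloor(x+\theta)/\rho\rfloor$ for a fixed $\theta$ with $-1\leq\theta\leq\alpha\rho$. We use this formula to define $K(x)$ for every integer $x$.

\paragraph{Choosing the bundle size.}
For an integer $\ell$, let
\[
x_\ell=m-|Y_R|-\sum_{i\in D}(\ell+e_i).
\]
Since $K(x_\ell)$ is nonincreasing in $\ell$, there is a least $\ell$ with $K(x_\ell)\leq\ell$. Fix this $\ell$. By minimality,
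\begin{equation}\label{eq:ell}
\ell\leq K(x_{\ell-1})\leq K(x_\ell)+n.
\end{equation}
With $u=x_\ell/\rho$, this gives $\ell\leq u+\alpha+n$. Therefore
\[
3n^4\leq m\leq\rho(u+\alpha)+|D|(\ell+1)\leq n(u+\alpha+n+1).
\]
It follows that $u\geq3n^3-\alpha-n-1\geq\alpha n/2+2$. Thus,~\eqref{eq:enough} holds for all $x\geq x_\ell$, and $\ell\geq K(x_\ell)\geq1$.

\paragraph{The allocation.}
Let $H=\{i\in D:\beta_i\geq\ell\}$. Each $i\in H$ keeps $\ell+e_i$ chores of $Y_i$ and puts the rest in a pool, which also contains $L$. By Lemma~\ref{lem:levels}(b), the pool and the bundles of $H$ contain only chores that are large for every agent outside $H$. Pad the agents of $D\setminus H$ to $\ell$ using the pool. This leaves exactly $x_\ell$ chores in it.

Let $x$ denote the current size of the pool. While some bundle of $H$ has more than $K(x)+1$ chores, move one chore from a largest bundle of $H$ to the pool. The bundle sizes in $H$ always differ by at most one and never exceed $\ell+1$.

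We claim that every bundle of $D$ always has at least $K(x)$ chores. Initially this follows from $K(x_\ell)\leq\ell$. Just before a move, a largest bundle of $H$ has $k$ chores, where $K(x)+2\leq k\leq\ell+1$. After the move, every bundle of $D$ has at least $k-1\geq K(x)+1\geq K(x+1)$ chores. This proves the claim.

When the process stops, put $K=K(x)$. By~\eqref{eq:ell}, $K\geq\ell-n$. Allocate $Y_R$ and the pool to $R$ using Theorem~\ref{thm:scarce}. Now all $n$ bundles have at least $K$ chores.

\paragraph{Verifying EFX.}
An agent $i\in R$ satisfies EFX within $R$. Also, $\tau_i(X_i)\leq rK$, while every bundle of $D$ consists of at least $K$ chores that are large for her.

An agent $i\in H$ has at most $K+1$ chores, all small for her. Thus $\tau_i(X_i)\leq K\leq c_i(X_j)$ for every $j$.

An agent $i\in D\setminus H$ satisfies EFX within $D\setminus H$ by Lemma~\ref{lem:pad}. Since $\beta_i\geq\alpha\geq2n+4$, that lemma also gives
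\[
c_i(X_i)-1\leq r(\ell-n-2)\leq r(K-2).
\]
Each bundle of $H$ costs her at least $rK$. All pool chores are large for her, so each bundle of $R$ costs her at least its load in the instance solved for $R$. By~\eqref{eq:K}, that load is at least $r(K-2)$. Hence the allocation is EFX.

\subsection{Case 2: High Levels and Substantial Disagreement}
\label{sec:case2}

Suppose that all levels are at least $\alpha$ and some agent $j$ has $|Y\setminus S_j|\geq n^2$.

\paragraph{Allocating $L$ without envy.}
Give each agent $\lfloor p/n\rfloor$ chores of $L$. For each of the at most $n-1$ remaining chores of $L$, perform one round that allocates this chore and $n-1$ chores of $Y\setminus S_j$, as follows.

Let $J$ be the unallocated part of $Y\setminus S_j$. Then $|J|\geq n^2-(n-2)(n-1)\geq2n$. For $I\subseteq N$, write $J(I)=J\cap\bigcup_{i\in I}S_i$. As $J(\{j\})=\emptyset$, we can choose an inclusion-maximal set $I\ni j$ with $|J(I)|\leq|I|$. By maximality, $|J(I')\setminus J(I)|>|I'|$ for every nonempty $I'\subseteq N\setminus I$. Hall's theorem lets us give each agent outside $I$ a distinct small chore from $J\setminus J(I)$. At least $n$ chores of $J\setminus J(I)$ remain. Give one to each agent of $I\setminus\{j\}$, and give the chore of $L$ to $j$.

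Agents outside $I$ incur cost $1$ in this round, and agents in $I$ find all $n$ of its chores large. Thus the round is envy-free. The union of all these assignments is an envy-free partial allocation that contains $L$ and fewer than $n^2$ chores of $Y$.

\paragraph{Allocating the rest.}
At least $\alpha-n^2=2n$ chores of each $Y_i$ remain. Recompute the sets $Y_i$ and the levels for the remaining instance, in which every chore is small for someone. By Lemma~\ref{lem:levels}(c), all new levels are at least $2n$. Put
\[
\ell=\Bigl\lceil\frac1n\sum_i\beta_i\Bigr\rceil,\qquad
\Delta=n\ell-\sum_i\beta_i,\qquad H=\{i:\beta_i\geq\ell\}.
\]
Then $\ell\geq2n$, $0\leq\Delta<n$, and $H\neq\emptyset$.

Give $Y_i$ to each $i\in H$ and remove $\beta_i-\ell$ chores from it. Then remove $\Delta$ more chores, one at a time, from a largest bundle of $H$. The bundle sizes in $H$ now differ by at most one and lie between $\ell-n$ and $\ell+1$. We have removed exactly $\sum_{i\notin H}(\ell-\beta_i)$ chores, all large for the agents outside $H$. Use them to pad these agents to $\ell$, and call the result $X$.

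We claim that $c_i(X_i)-1\leq c_i(X_k)$ for all $i,k$. If $i\in H$, then $c_i(X_i)-1=|X_i|-1\leq|X_k|$. If $i,k\notin H$, use Lemma~\ref{lem:pad}. If $i\notin H$ and $k\in H$, the same lemma gives
\[
c_i(X_i)-1\leq r(\ell-n)\leq r|X_k|=c_i(X_k).
\]
Adding the envy-free partial allocation preserves these inequalities, so the combined allocation is EFX.

\subsection{Case 3: Nearly Identical Agents}

It remains to treat instances with $|Y\setminus S_i|<n^2$ for every $i$. Let $C=\bigcap_iS_i$ and $V=Y\setminus C$, so $|V|<n^3$. Let $\chi$ be the least number of agents whose small sets cover $V$.

If $p\geq n(n^3/2+2)$, then Theorem~\ref{thm:scarce}(a) applies to the chores $V\cup L$. If $r\geq n^3$ and $p>n-\chi$, then Theorem~\ref{thm:scarce}(b) applies to them. In either event, we insert $C$ using Lemma~\ref{lem:insert} and are done. We may therefore assume that
\[
|C|\geq3n^4-n^3-n(n^3/2+2)\geq2n^4,
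\]
and that $r<n^3$ or $p\leq n-\chi$.

If $r<n^3$, distribute $L$ as evenly as possible, and give each chore of $V$ to an agent who finds it small. Otherwise, distribute $V$ as small chores among $\chi$ agents, and give the chores of $L$ to distinct agents among the others. Let $\mu$ be the minimum load at this point. In both situations, each agent holds a single chore or has load at most $\mu+2n^3$.

Now allocate $C$ one chore at a time, always to an agent with minimum load. Let $\mu'$ be the final minimum load. An agent who receives a chore of $C$ ends with load at most $\mu'+1$. Some agent receives at least $2n^3$ of these chores, so $\mu+2n^3\leq\mu'+1$. Consequently, every agent holds a single chore or has load at most $\mu'+1$. Each agent's cost equals her load, and every bundle costs everyone at least $\mu'$. The allocation is EFX, which completes the proof of Theorem~\ref{thm:main}.

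\begin{remark}
We applied Theorem~\ref{thm:scarce} only to instances whose small sets have a union of size $O(n^3)$. The other steps use matchings, augmenting paths, bundle rotations, and greedy assignments. For each fixed $n$, the proof therefore gives a polynomial-time algorithm.
\end{remark}

\section{EFX Allocations When Small Chores Are Scarce}
\label{sec:scarce}

We now prove Theorem~\ref{thm:scarce}.

\paragraph{Overview.}
The difficulty is the residue of $p$ modulo $n$. As an example, suppose that $\gamma$ agents form $f$ groups of identical agents, and the other agents find everything large. The groups have disjoint small sets, each of size at most $r$ and larger than the group. Let some members of each group share its small chores evenly and take $K-1$ chores of $L$ each, while everyone else takes $K$. The total shortfall from $nK$ can be any number from $f$ to $\gamma$. When it is $f$, the agents outside the groups can also take $K+1$ chores. This lowers the shortfall as far as $f-(n-\gamma)$.

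Exactly $f-1$ residues are missing. To reach them, we replace a chore of $L$ in one group by a small chore of another group. A bundle of this kind appears in the Pareto incompatibility example of \citet{hetao}. When the small sets overlap, however, some agent may find both the foreign chore and the recipient's own chores small, and envy that bundle. Our main task is to choose groups for which this cannot happen.

We work first with an abstraction in which $r$ does not appear (Sects.~\ref{sec:patterns}--\ref{sec:build}), and return to chores in Sect.~\ref{sec:realize}.

\subsection{Fair Patterns}
\label{sec:patterns}

Let $E$ be a finite set of \emph{pieces} with sizes $\sigma(e)\in(0,1]$, extended additively to sets. A piece is \emph{short} if its size is less than $1$. Each agent has a set $E_i\subseteq E$ containing at most one short piece, and these sets cover $E$. Let $\chi_E$ be the least number of them needed to cover $E$.

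A \emph{pattern} consists of a partition $(B_1,\ldots,B_n)$ of $E$ and integer \emph{deficits} $d_1,\ldots,d_n$. Its \emph{weight} is $\sum_id_i$. Add a dummy index $0$ with $B_0=\emptyset$ and $d_0=0$. For $i\in N$ and $j\in N\cup\{0\}$, put
\[
a_{ij}=|B_j\setminus E_i|-d_j,\qquad b_j=\sigma(B_j)-d_j.
\]

\begin{definition}
A pattern is \emph{fair} if the following hold for all $i\in N$ and $j\in N\cup\{0\}$.
\begin{enumerate}[label=(F\arabic*)]
\item We have $d_i\leq\min\{2,|B_i|\}$, and every short piece of $B_i$ belongs to $E_i$.
\item If $B_i=\emptyset$, then $a_{ij}\geq-d_i-1$ and $b_j\geq-d_i-1$.
\item If $B_i\neq\emptyset$, then either $a_{ij}>a_{ii}$, or $a_{ij}=a_{ii}$ and $b_j\geq b_i-1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:patterns}
There is an integer $W\geq\chi_E$ such that a fair pattern of weight $w$ exists for every integer $w$ with $W-n\leq w\leq W-1$. If $w<\chi_E$, it can be chosen with all deficits at most $1$.
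\end{proposition}

\subsection{The Decomposition into Piles}

For a nonempty set $A\subseteq E$, let $G(A)=\{i:A\subseteq E_i\}$. Suppose that $G(P)\neq\emptyset$. An \emph{even split} of $P$ into $k$ parts is a partition whose cardinalities differ by at most one and in which the short piece, if any, lies in a part of largest cardinality. The sizes of its parts differ by at most $1$.

An even split minimizes the largest size among all splits into $k$ parts. Indeed, let $b=\lceil|P|/k\rceil$. Every split has a part with at least $b$ pieces. If the even split has two parts with $b$ pieces, then every split has two such parts or a part with more than $b$ pieces.

The \emph{height} $h(P)$ is the largest size in an even split of $P$ into $|G(P)|$ parts. If $P\subseteq P'\subseteq E_i$, then $G(P')\subseteq G(P)$, and hence $h(P')\geq h(P)$.

Given a set $U\subseteq E$ of remaining pieces, write $T_i=E_i\cap U$. A \emph{pile} of $U$ is a nonempty inclusion-maximal set among $T_1,\ldots,T_n$. For a pile $P$, we have $G(P)=\{i:T_i=P\}$.

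\begin{definition}
A nonempty set $A\subseteq U$ with $G(A)\neq\emptyset$ is a \emph{core} of $U$ if
\begin{equation}\label{eq:core}
(|A|-\varepsilon)\sum_{i\in G(A)}\frac1{|T_i|-\varepsilon}<1
\end{equation}
for some $\varepsilon\in\{0,1\}$. The value $\varepsilon=1$ is allowed only if $A$ contains a short piece and $|A|\geq2$.
\end{definition}

A core of $U$ remains a core of every superset of $U$, since enlarging $U$ can only increase the denominators.

We decompose $E$ in two stages, starting with $U=E$.
\begin{enumerate}
\item While $U$ has a core, choose a pile of maximum height among the piles containing a core, and remove it from $U$. Call these piles $P_1,\ldots,P_f$, and let $Z$ be the set that remains.
\item While $U$ is nonempty, remove a pile of maximum size. Call these piles $P_{f+1},\ldots,P_F$.
\end{enumerate}
Put $G_t=G(P_t)$ and $h_t=h(P_t)$. Each $P_t$ was a pile when removed, so
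\begin{equation}\label{eq:blind}
E_i\cap P_u=\emptyset\qquad\text{whenever }i\in G_t\text{ and }u>t.
\end{equation}
In particular, the groups $G_1,\ldots,G_F$ are disjoint. Also, $F\geq\chi_E$.

For $t<f$, the set $P_{t+1}$ is contained in a pile at step $t$. That pile contains a core and has height at least $h_{t+1}$. Therefore
\begin{equation}\label{eq:monotone}
h_1\geq h_2\geq\cdots\geq h_f.
\end{equation}

The next lemma finds a part of each first-stage pile that can safely receive a foreign piece, and a piece that the pile can give away.

\begin{lemma}[Signatures and spare pieces]\label{lem:signature}
Let $t\leq f$. Then $h_t>1$, and hence $|P_t|>|G_t|$. If $|G_t|\geq2$, there are a set $A_t\subseteq P_t$, a piece $x_t\in P_t\setminus A_t$, and an even split of $P_t$ into $|G_t|$ parts such that:
\begin{enumerate}[label=(\alph*)]
\item $G(A_t\cup\{x\})=\emptyset$ for every piece $x$ in a later pile;
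\item $A_t$ lies within one part;
\item $x_t$ has size $1$ and lies in a part of size $h_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider step $t$. Let $A\subseteq P_t$ be a core with parameter $\varepsilon$, let $v$ be the number of piles containing $A$, and put $k=(|A|-\varepsilon)v\geq1$. The sets $G(P)$ of these $v$ piles are disjoint subsets of $G(A)$. By~\eqref{eq:core}, one of these piles satisfies
\[
|P|-\varepsilon>k|G(P)|.
\]
If $\varepsilon=0$, this gives $h(P)>k$. If $\varepsilon=1$, the left side counts the pieces of size $1$ in $P$, and so $h(P)\geq k+1$. The choice of $P_t$ gives $h_t\geq h(P)>1$.

Form $A_t$ from $A$ by adding, for each of the other $v-1$ piles, a piece of $P_t$ outside that pile. Then $P_t$ is the only pile containing $A_t$. If some $E_i$ contained $A_t$ and a later piece $x$, then $T_i$ would lie in a second such pile. This proves (a). Moreover,
\[
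|A_t|\leq|A|+v-1\leq k+\varepsilon.
\]
Thus, either $|A_t|<h_t$, or $|A_t|=h_t$ and $A_t$ contains the short piece of $P_t$.

Let $b=\lceil h_t\rceil\geq2$. The parts of an even split have $b-1$ or $b$ pieces, and a part of size $h_t$ has $b$ pieces.

Suppose $|A_t|<h_t$. Then $|A_t|\leq b-1$, so $A_t$ fits in any part. If it contains a short piece, put it in a part with $b$ pieces. Otherwise, put it in a part without a short piece, which is possible since $|G_t|\geq2$. In both cases, every part with $b$ pieces contains a piece of size $1$ outside $A_t$. Choose $x_t$ in this way from a part of size $h_t$.

Suppose instead that $|A_t|=h_t=b$. Make $A_t$ the part containing the short piece. Its size is less than $h_t$, so another part has size $h_t$. Choose $x_t$ from that part.
\end{proof}

\subsection{Distributing the Pieces of \texorpdfstring{$Z$}{Z}}

A \emph{distribution} of a set of pieces is a partition of that set into bundles $B_i\subseteq E_i$. It is \emph{stable} if
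\[
\emptyset\neq B_j\subseteq E_i\quad\Longrightarrow\quad\sigma(B_i)\leq\sigma(B_j)+1.
\]
The absence of cores makes $Z$ flexible.

\begin{lemma}\label{lem:Z}
There is a matching that assigns each $z\in Z$ to a distinct agent $i$ with $z\in E_i$. Moreover, for every integer $u$ with $F-f\leq u\leq|Z|$, there is a stable distribution of $Z$ with exactly $u$ nonempty bundles.
\end{lemma}
\begin{proof}
Write $T_i=E_i\cap Z$. No singleton is a core, so every $Z'\subseteq Z$ satisfies
\[
|Z'|\leq\sum_{z\in Z'}\ \sum_{i\in G(\{z\})}\frac1{|T_i|}\leq\bigl|\{i:T_i\cap Z'\neq\emptyset\}\bigr|.
\]
Hall's theorem gives the matching.

Give each of $P_{f+1},\ldots,P_F$ to a member of its group, and then move the pieces to their matched agents one at a time. The number of nonempty bundles goes from $F-f$ to $|Z|$, changing by at most one in each move. So some distribution has exactly $u$ nonempty bundles. Among these, choose one minimizing $\sum_i|B_i|^2$. Subject to that, maximize the total cardinality of the bundles that contain a short piece.

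Suppose that $\emptyset\neq B_j\subseteq E_i$ and $\sigma(B_i)>\sigma(B_j)+1$. The set $B_i\cup B_j$ contains at most one short piece, so there are two possibilities:
\begin{itemize}
\item $|B_i|\geq|B_j|+2$, in which case we put $\varepsilon=0$;
\item $|B_i|=|B_j|+1$ and $B_j$ contains a short piece, in which case we put $\varepsilon=1$.
\end{itemize}
On the vertex set $G(B_j)$, draw an arc $l\to l'$ if $B_l\cap E_{l'}\neq\emptyset$. Let $\Gamma$ be the set of agents reachable from $i$, including $i$. Passing pieces along a simple path from $i$ to $l$ lowers $|B_i|$ by one and raises $|B_l|$ by one. The bundle $B_i$ stays nonempty.

First, $j\notin\Gamma$. For $\varepsilon=0$, passing pieces to $j$ would lower the sum of squares. For $\varepsilon=1$, it would preserve that sum and enlarge $B_j$. No short piece would move, since the only short piece available to an agent of $G(B_j)$ is in $B_j$. This would improve the second objective.

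Second, no $l\in\Gamma$ has an empty bundle. Otherwise, passing pieces to $l$ and also giving her $B_j$ would yield the same improvement, with the same number of nonempty bundles.

Minimality now gives $|B_l|\geq|B_i|-1$ for every $l\in\Gamma$. Put $k=|B_j|+1-\varepsilon\leq|B_i|-1$ and $V=\bigcup_{l\in\Gamma}B_l$. Then $|V|>k|\Gamma|$, and $V$ is disjoint from $B_j$. For every $y\in V$, the set $G(B_j\cup\{y\})$ is nonempty and contained in $\Gamma$. Hence
\[
\sum_{y\in V}\ \sum_{l\in G(B_j\cup\{y\})}\frac1{|T_l|-\varepsilon}
=\sum_{l\in\Gamma}\frac{|T_l\cap V|}{|T_l|-\varepsilon}\leq|\Gamma|,
\]
where the inequality uses $\emptyset\neq B_j\subseteq T_l\setminus V$. For some $y$, the inner sum on the left is less than $1/k$. Then $B_j\cup\{y\}$ is a core of $Z$, a contradiction.
\end{proof}

\subsection{Constructing the Patterns}
\label{sec:build}

We prove Proposition~\ref{prop:patterns} with
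\[
\gamma=\sum_{t=1}^f|G_t|,\qquad W=\gamma+f+|Z|.
\]
Note that $W\geq f+|Z|\geq F\geq\chi_E$. Fix the matching of Lemma~\ref{lem:Z}. By~\eqref{eq:blind}, the agent matched to a piece of $P_u$ belongs to no group $G_t$ with $t<u$. We cover the required weights by five consecutive ranges. Condition (F1) is immediate in the first four.

\paragraph{Range 1: $W-n\leq w\leq f$.}
For each $t\leq f$, give all of $P_t$ to one member of $G_t$, called its \emph{head}. Heads have deficit $1$, and the other group members have empty bundles and deficit $0$. Give each piece of $Z$ to its matched agent, with deficit $0$. The remaining $n-\gamma-|Z|$ agents have empty bundles. Give $f-w$ of them deficit $-1$, and the rest deficit $0$.

If $j$ is the head of $G_t$, then $a_{ij}\geq0$ for $i\notin G_t$, and $b_j=\sigma(P_t)-1>0$. If $j$ is not a head, then $a_{ij},b_j\geq0$. A head has $a_{ii}=-1$ and thus satisfies (F3). A matched agent has $a_{ii}=0$ and $b_i\leq1$, and lies outside the groups, so she satisfies (F3) too. Agents with deficit $-1$ also lie outside the groups and satisfy (F2). For agents with empty bundles and deficit $0$, (F2) holds because no deficit exceeds $1$.

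\paragraph{Range 2: $f\leq w\leq F$.}
Give $P_1,\ldots,P_w$ to heads with deficit $1$, and give each remaining piece to its matched agent. All agents other than the heads have deficit $0$.

The preceding verification applies, with one change. For the agent $i$ holding a matched piece $z$ and the head $j$ of a pile $P_t$ with $f<t\leq w$, we may have $b_j<0$. But $P_t$ was chosen with maximum size while $z$ was still present. Hence $b_j=\sigma(P_t)-1\geq\sigma(z)-1=b_i-1$, as required.

\medskip
In the next two ranges, we take a stable distribution of $E$ and assign deficit $1$ to nonempty bundles and $0$ to empty ones. Such a pattern is fair. Indeed, $a_{ij},b_j\geq-1$ for all $i,j$, and $a_{ij}=-1$ exactly when $\emptyset\neq B_j\subseteq E_i$. Thus, it suffices to find a stable distribution with $w$ nonempty bundles.

\paragraph{Range 3: $F\leq w\leq f+|Z|$.}
Give $P_1,\ldots,P_f$ to heads, and distribute $Z$ by Lemma~\ref{lem:Z} with $u=w-f$. A head's bundle lies in $E_i$ only for members $i$ of her group, and the other members hold nothing. By~\eqref{eq:blind}, no head's set meets $Z$. The distribution is therefore stable.

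\paragraph{Range 4: $f+|Z|<w\leq\gamma+|Z|$.}
Choose $t\leq f$ and $1\leq k\leq|G_t|$ with
\[
w=(t-1)+k+\sum_{u=t+1}^f|G_u|+|Z|.
\]
Give $P_1,\ldots,P_{t-1}$ to heads. Split $P_t$ evenly among $k$ members of $G_t$, and split each $P_u$ with $t<u\leq f$ evenly among all of $G_u$. Distribute $Z$ by the matching. All these parts are nonempty by Lemma~\ref{lem:signature}.

Suppose $i\neq j$ have nonempty bundles and $B_j\subseteq E_i$. If $i$ holds a piece of $Z$, then $\sigma(B_i)\leq1$ and there is nothing to prove. Otherwise, $i\in G_v$ and $j\in G_u$ with $u\leq v\leq f$, by~\eqref{eq:blind}. We have $u\geq t$, as otherwise $B_j=P_u$ and $i$ would be a member of $G_u$ holding nothing. If $u=v$, stability follows from the even split. If $u<v$, then
\[
\sigma(B_i)\leq h_v\leq h_u\leq\sigma(B_j)+1.
\]
Here we used~\eqref{eq:monotone} and the fact that $P_u$ is split evenly into at most $|G_u|$ parts.

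\paragraph{Range 5: $\gamma+|Z|<w\leq W-1$.}
Split each $P_t$ with $t\leq f$ evenly among all of $G_t$, using Lemma~\ref{lem:signature} when $|G_t|\geq2$. Distribute $Z$ by the matching. Assign deficit $1$ to nonempty bundles and $0$ to empty ones. The weight is now $\gamma+|Z|$. Each of the following operations raises it by one.
\begin{itemize}
\item For $t\leq f$ with $|G_t|=1$, raise the deficit of the member of $G_t$ to $2$.
\item For consecutive indices $t<t'$ in $\{u\leq f:|G_u|\geq2\}$, move $x_{t'}$ to the bundle containing $A_t$, and raise the deficit of that bundle to $2$.
\end{itemize}
There are at least $f-1$ operations. They raise the deficits of distinct agents, and none removes a piece of any $A_t$. Perform any $w-\gamma-|Z|$ of them.

For $j\in G_t$ with $t\leq f$, let $O_j=B_j\cap P_t$. Only a part of size $h_t>1$ can lose a piece, so
\begin{equation}\label{eq:part}
O_j\neq\emptyset,\qquad h_t-1\leq\sigma(O_j)\leq h_t.
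\end{equation}
A bundle with deficit $2$ has at least two pieces, and all moved pieces have size $1$. This proves (F1) and shows that $b_j\geq-1$ for every $j$.

A bundle $B_j$ with deficit $2$ is not contained in $E_i$ for any $i\neq j$. For the first operation this holds because $G_t=\{j\}$, and for the second it is Lemma~\ref{lem:signature}(a). Thus $a_{ij}\geq-1$ whenever $i\neq j$. This proves (F2). It also proves (F3) for agents affected by the first operation, who have $a_{ii}=-2$.

Every other agent $i$ with a nonempty bundle has $a_{ii}=-1$. If she holds a piece of $Z$, then $b_i\leq0$, and (F3) follows from $b_j\geq-1$. Otherwise, $i\in G_v$ for some $v\leq f$, and $b_i=\sigma(O_i)-1\leq h_v-1$, whether or not she received a moved piece. Consider $j$ with $a_{ij}=-1$. Since $d_j\leq|B_j|$, the bundle $B_j$ meets $E_i$. Pieces move only to earlier groups, so~\eqref{eq:blind} implies that $j\in G_t$ for some $t\leq v$. Now $b_j$ equals $h_t-2$ if the first operation affected $j$, and $\sigma(O_j)-1$ otherwise. By~\eqref{eq:part} and~\eqref{eq:monotone},
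\[
b_j\geq h_t-2\geq h_v-2\geq b_i-1.
\]
The pattern is fair.

\medskip
Deficit $2$ occurs only in Range~5, where $w>\gamma+|Z|\geq F\geq\chi_E$. This completes the proof of Proposition~\ref{prop:patterns}.

\subsection{From Patterns to Allocations}
\label{sec:realize}

We now deduce Theorem~\ref{thm:scarce}. The idea is to group small chores into packs that stand in for chores of $L$.

\paragraph{Forming the pieces.}
For an integer $q\geq1$, a \emph{pack of rank $q$} is a set of $\lfloor qr\rfloor+1$ chores contained in some $S_i$. Its \emph{excess} is $\lfloor qr\rfloor+1-qr\in(0,1]$. Choose a family of disjoint packs with maximum total rank $Q$ and, subject to that, as few packs as possible.

The pieces are the chosen packs and the remaining individual chores of $Y$. Let $E_i$ consist of the pieces contained in $S_i$. Define $\hat\sigma$ to be $1$ on an individual chore and the excess on a pack.

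Each $E_i$ contains at most one pack. Two packs of ranks $q$ and $q'$ have more than $(q+q')r$ chores in total, and could be replaced by one pack of rank $q+q'$. Furthermore,
\begin{equation}\label{eq:window}
\hat\sigma(E_i)\leq r.
\end{equation}
To see this, let $q$ be the rank of the pack in $E_i$, or $0$ if there is none. The pieces of $E_i$ contain $qr+\hat\sigma(E_i)$ chores. If~\eqref{eq:window} failed, they would contain a pack of rank $q+1$, contradicting the choice of $Q$.

Let $\sigma$ be $1$ on individual chores and $\hat\sigma/2$ on packs. The short pieces are then exactly the packs, and Proposition~\ref{prop:patterns} applies. Put
\[
\theta=Q+W-1,\qquad K=\lfloor(p+\theta)/n\rfloor,\qquad w=nK-p-Q.
\]
Then $W-n\leq w\leq W-1$. Take the fair pattern of weight $w$ given by the proposition. By (F1), each $B_j$ contains at most one pack. Let $q_j$ be its rank, or $0$ if there is none.

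\paragraph{The allocation.}
Let $X_j$ consist of the chores in $B_j$ and $K-d_j-q_j$ chores of $L$. These numbers sum to $nK-w-Q=p$. We check that they are nonnegative.

Under hypothesis (a), we have $nK\geq p+W-n\geq n(s/r+1)+W$. If $Y\neq\emptyset$, then $W\geq1$, and so $K>s/r+1\geq q_j+1$. Hence $K\geq q_j+2\geq q_j+d_j$. If $Y=\emptyset$, then $K\geq1$, $q_j=0$, and $d_j\leq0$.

Under hypothesis (b), there are no packs, and $\chi_E=\chi$. We have $nK=p+w\geq p+\chi-n>0$, so $K\geq1$. If some deficit equals $2$, then $w\geq\chi$. In that case $nK>n$, and so $K\geq2$.

\paragraph{Verifying EFX.}
Put $\hat b_j=\hat\sigma(B_j)-d_j$. Each $b_j$ is an integer plus a number in $[0,1/2]$, and $\hat b_j$ is obtained by doubling the latter number. This map is nondecreasing, fixes integers, and commutes with adding integers. Thus, (F2) and (F3) remain true with $\hat b$ in place of $b$.

Let $X_0$ be an imaginary bundle of $K$ chores that are large for everyone. For $j\in N\cup\{0\}$, we have
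\begin{equation}\label{eq:load}
\lambda(X_j)=r(K-d_j)+\hat\sigma(B_j).
\end{equation}
Each piece outside $E_i$ contains a chore that is large for $i$. Therefore
\begin{equation}\label{eq:cost}
c_i(X_j)\geq\lambda(X_j)+(r-1)|B_j\setminus E_i|=rK+(r-1)a_{ij}+\hat b_j.
\end{equation}
By (F1), equality holds when $j=i$.

Fix an agent $i$ with $X_i\neq\emptyset$ and an index $j\in N\cup\{0\}$. If $B_i=\emptyset$, then $\tau_i(X_i)=r(K-d_i-1)\leq c_i(X_j)$ by (F2) and~\eqref{eq:cost}. Suppose $B_i\neq\emptyset$. If $a_{ij}=a_{ii}$, then (F3) and~\eqref{eq:cost} give $c_i(X_i)-1\leq c_i(X_j)$. Otherwise, $a_{ij}\geq a_{ii}+1$. By~\eqref{eq:window} and (F1),
\[
\hat b_i=\hat\sigma(B_i\cap E_i)+a_{ii}\leq r+a_{ii},
\qquad
\hat b_j\geq|B_j|-1-d_j\geq a_{ij}-1\geq a_{ii}.
\]
Hence $\hat b_i-1\leq(r-1)+\hat b_j$, and~\eqref{eq:cost} again gives $c_i(X_i)-1\leq c_i(X_j)$. The allocation is EFX.

The comparison with $X_0$ gives $\tau_i(X_i)\leq rK$. A pack of rank $q$ has at least $q+1$ chores, so $|X_i|\geq K-d_i+|B_i|\geq K$. Equation~\eqref{eq:load} gives $\lambda(X_i)\geq r(K-2)$. This proves~\eqref{eq:K}.

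Finally, $\theta\geq-1$, and $\theta$ does not depend on $p$. Choose a value of $p$ that satisfies (a) and makes $p+\theta$ divisible by $n$. Summing $|X_i|\geq K$ over the agents gives $p+|Y|\geq p+\theta$, so $\theta\leq|Y|$. This completes the proof of Theorem~\ref{thm:scarce}.

\section{Tri-Valued Instances with Many Chores and No EFX Allocation}

We close by showing that Theorem~\ref{thm:main} has no analogue for three cost levels. The construction and the argument are those of \citet{hetao}; we only let the number of chores vary independently of $n$.

\begin{proposition}\label{prop:tri}
For every $n\geq4$, there are tri-valued instances with $n$ agents and arbitrarily many chores that have no EFX allocation.
\end{proposition}
\begin{proof}
Let $t=\lceil n/2\rceil$ and take any integer $k\geq2t+2$. Put $q=3k$ and $T=q(k-t-1)+k+1$. There are $n-t$ agents of type~1 and $t$ agents of type~2. The chores form three sets $A,B,C$ with $|A|=n-1$ and $|B|=|C|=k$. The cost of each chore is as follows.
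\[
\begin{array}{c|ccc}
 & A & B & C\\ \hline
\text{type 1} & T & 1 & q\\
\text{type 2} & T & q & 1
\end{array}
\]
Suppose that an EFX allocation exists. The set $B\cup C$ costs everyone $k(q+1)<2T$. If an agent held two chores of $A$, two bundles would avoid $A$, and one of them would cost her less than $T$. This violates EFX. So one bundle $X^*$ avoids $A$, and every other bundle contains exactly one chore of $A$.

We claim that $|X^*\cap C|\geq k-t$. Otherwise, $X^*$ costs type~1 less than $T$, so a type-1 agent holding a chore of $A$ holds nothing else. At least one such agent exists. Comparison with her bundle shows that a type-2 agent holding a chore of $A$ holds at most one further chore. Thus at most $t$ chores of $C$ lie outside $X^*$, a contradiction. Symmetrically, $|X^*\cap B|\geq k-t$.

Suppose that the owner of $X^*$ has type~1; the other case is symmetric. After removing a chore of $B$, her cost is at least $q(k-t)=T+2k-1>T+k$. At most $t<n-1$ chores of $C$ lie outside $X^*$. Some other bundle therefore avoids $C$ and costs her at most $T+k$, contradicting EFX.
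\end{proof}

\section{Open Problems}

The main remaining question is whether bi-valued instances with $n\geq5$ and $2n<m<3n^4$ always have EFX allocations. Proposition~\ref{prop:patterns} needs no assumption on the number of pieces. However, a pattern may prescribe a negative number of chores of $L$ for some agent. We avoid this by using the abundance of chores, and we do not know how to avoid it in general. We have not tried to optimize the threshold.

It would also be interesting to extend Theorem~\ref{thm:main} to agent-specific ratios, since our packs rely on a common ratio, and to find an algorithm that is polynomial in both $n$ and $m$. Finally, EFX existence for three agents with arbitrary additive costs remains open.

\end{document}
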